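# Exact vacuum and first-order transition in the non-relativistic current × current model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the non-relativistic four-fermion model with current × current interaction is found among all states of the Fock space. The result covers every coupling $G>0$ under the renormalization condition of Vall, Korenblit, Leviant and Sinitskaya, and every positive coupling at cut-offs $\Lambda\le 2mc$ or $\Lambda\ge12mc$. There is exactly one transition. It is of first order and takes the empty vacuum to the completely filled one. Under the renormalization condition it lies at $G_c=(17+3\sqrt{89})/32\approx1.416$. The hidden symmetry is unbroken on both sides, and the energy gap stays open at the transition.

## Introduction.

The vacuum of a four-fermion theory is usually chosen by comparing the energies of a few Bogoliubov-rotated states. Such a comparison gives only an upper bound on the vacuum energy, even when the states are exact eigenstates. A paired, clustered or inhomogeneous state may lie lower.

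Vall, Korenblit, Leviant and Sinitskaya [1] found two exact stationary vacua in the non-relativistic current × current model. One preserves a hidden $SU(2)_Q$ symmetry and the other breaks it. From the crossing of their energies they inferred a transition to the broken phase at $G\simeq3.75$. Later papers [2,3] added a third stationary vacuum, the "C-system", and studied Goldstone modes and two- and three-particle states. As far as I know, the lowest state of the model has not been determined.

Rigorous results exist for related systems. For attractive $SU(N)$ fermions there are convexity inequalities [4] and ground-state theorems on bipartite lattices [5]. For repulsive fermions there are exact ground states in specially constructed nearly flat bands [6,7]. Antebi, Stern and Berg [8] considered repulsive fermions with a sharp momentum cut-off. They found an exact ground state when the Hamiltonian is a sum of squares, and treated an added dispersion numerically. None of these results locates the transition considered here.

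This paper supplies the missing lower bound. Its main step is the operator inequality (21), in which the interaction dominates the kinetic energy. The consequences for the vacuum are stated in Section 7.

The method is a version of Barta's local-energy bound [9], applied on the manifold of Slater determinants. That imaginary-time evolution is a diffusion on this manifold was shown by Fahy and Hamann [10]. The proof also uses the fact that a sharp cut-off makes a density modulation cost an energy linear in its wave number, which underlies the magnon spectrum in [8].

## 2. The model.

The Hamiltonian of [1] is

$$H=\int d^3x\,\big[\Psi_a^\dagger\,\varepsilon(\hat{\vec p})\,\Psi_a-\lambda (J^0)^2+\lambda\vec J^{\,2}\big],\qquad \varepsilon(k)=mc^2+\frac{k^2}{2m},$$

$$J^0=\Psi_a^\dagger\Psi_a,\qquad \vec J=\frac{1}{2mc}\big(\Psi_a^\dagger\,\hat{\vec p}\,\Psi_a-(\hat{\vec p}\,\Psi_a^\dagger)\Psi_a\big).$$

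Here $\lambda>0$ and the products are not normal ordered. The flavour index $a=1,\dots,4$ combines the two indices of [1].

Put the system in a periodic cube of volume $V=L^3$ and keep the field modes with $|k|\le\Lambda$. Let $D$ be their number and $\langle\cdot\rangle$ the average over them. Set

$$V^*=\frac VD,\qquad g=\frac{\lambda}{V^*},\qquad \int_x=\int\frac{d^3x}{V^*},\qquad T(k)=\frac{k^2}{\langle k^2\rangle}-1,\qquad v=\langle T^2\rangle .$$

Throughout, $\Lambda L$ exceeds a sufficiently large absolute constant. We have $\langle T\rangle=0$ and $|T|\le1$. As $L\to\infty$,

$$\langle k^2\rangle\to\tfrac35\Lambda^2,\qquad \max T\to\tfrac23,\qquad v\to\tfrac4{21},\qquad \langle T^4\rangle\to0.0743\ldots$$

To a real even function $f(k)$ associate the orbital $|f\rangle=D^{-1/2}\sum_k f(k)e^{-ikx}|k\rangle$, centred at $x$. Its wave function is real. Moreover $\langle f_1|f_2\rangle=\langle f_1f_2\rangle$, and $\int_x|f_1\rangle\langle f_2|$ is multiplication by $f_1f_2$.

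Write $|e_0\rangle$ for the orbital with $f=1$, and put $|e_j\rangle=\kappa^{-1}\partial_j|e_0\rangle$ with $\kappa^2=\langle k^2\rangle/3$. These four orbitals are real and orthonormal.

For a one-particle operator $A$, let $\hat A$ be its second quantization summed over flavours. Let $n$, $n_j$, $X_j$, $Y_j$ be the second quantizations of

$$|e_0\rangle\langle e_0|,\qquad |e_j\rangle\langle e_j|,\qquad i|e_0\rangle\langle e_j|-i|e_j\rangle\langle e_0|,\qquad |e_0\rangle\langle e_j|+|e_j\rangle\langle e_0| ,$$

respectively. The local occupation $n$ takes the values $0,\dots,4$, and $N=\int_xn$ is the particle number. In these terms

$$H=g\,\big(\eta N+\tau\hat T+U+r\mathcal J\big),\tag{1}$$

where

$$U=\int_xn(4-n)\ge0,\qquad \mathcal J=\frac13\sum_j\int_xX_j^2\ge0,$$

$$\eta=\frac{\langle\varepsilon\rangle}{g}-4,\qquad \tau=\frac{\langle k^2\rangle}{2mg},\qquad r=\frac{\langle k^2\rangle}{4m^2c^2}.$$

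The renormalization condition $\triangle E=0$ of [1] leaves one dimensionless parameter, $G=2g/Mc^2$, where $M$ is the physical mass. With $\xi=\sqrt{1+G}$ it reads $m=M(1+\xi)/2$ and $\langle k^2\rangle=M^2c^2\xi(1+\xi)$. Hence

$$\eta=\frac{3\xi+1}{\xi^2-1}-4,\qquad \tau=\frac{2\xi}{\xi^2-1},\qquad r=\frac{\xi}{1+\xi}.\tag{2}$$

## 3. Symmetry and stationary vacua.

Only flavour singlets enter (1). The Hamiltonian is therefore invariant under $U(4)$, as in Wigner's supermultiplet theory. This group contains the seven charges found in [1].

In particular, the flavour numbers $N_a$ are conserved. The order parameter of [1] is $Q_3=(N_1+N_2-N_3-N_4)/2$. It is controlled by

$$\Delta=\frac1D\sum_{a<b}(N_a-N_b)^2\ \ge\ \frac{4Q_3^2}{D}.\tag{3}$$

Let $\Omega_l$ be the state with $l$ flavours completely filled and the others empty. Since $\hat A\,\Omega_l=l\,({\rm tr}A)\,\Omega_l$, it is an eigenstate of $H$ with energy

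$$W_l=D\,\big(l\langle\varepsilon\rangle-l^2g\big).\tag{4}$$

The states $\Omega_0$ and $\Omega_2$ are the symmetric and broken vacua of [1], and $\Omega_4$ is the C-vacuum of [2]. Formula (4) agrees with the energies given there.

It follows that $W_2=\frac12(W_0+W_4)+4gD$, so the broken vacuum is never the lowest state. The real question is whether some other state lies below both $\Omega_0$ and $\Omega_4$. Their energies cross at $\eta=0$. We must therefore prove that $U+r\mathcal J+\tau\hat T\ge0$ at that point.

## 4. A lower bound in terms of Slater determinants.

Consider an operator $\mathcal K=\hat B-\sum_i\hat A_i^2$. The one-particle operators $B$ and $A_i$ are real but need not be symmetric, and the sum may include $\int_x$. Let $E$ be a real eigenvalue of $\mathcal K$ in a sector with fixed $N_1,\dots,N_4$.

We show that there are real orthogonal projections $\gamma_a$ of rank $N_a$ such that, with $\gamma_a'=1-\gamma_a$,

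$$E\ge\sum_a{\rm tr}\,\gamma_aB-\sum_i\Big[\Big(\sum_a{\rm tr}\,\gamma_aA_i\Big)^2+\sum_a{\rm tr}\,\gamma_a(A_i+A_i^{\sf T})\gamma_a'A_i\Big].\tag{5}$$

Take a real left eigenvector $\psi$. Among the normalized products of four real Slater determinants in this sector, choose one, $\phi$, with the largest overlap with $\psi$. These products form a compact set that spans the sector, so we may normalize $(\psi,\phi)=1$. Let $\gamma_a$ project on the occupied orbitals of $\phi$.

For real $A$ and real $t$, the vector $e^{t\hat A}\phi$ is again a product of real determinants. Therefore

$$(\psi,e^{t\hat A}\phi)\le\|e^{t\hat A}\phi\|,$$

with equality at $t=0$. Comparing first and second derivatives gives

$$(\psi,\hat A\phi)=(\phi,\hat A\phi),\qquad (\psi,\hat A^2\phi)\le(\phi,\hat A^2\phi)+\|\hat A\phi\|^2-(\phi,\hat A\phi)^2 .$$

By Wick's theorem the last right-hand side is the square bracket in (5). Since $E=(\psi,\mathcal K\phi)$, this proves (5).

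The bound can be improved by a similarity transformation. Let $\theta(k)$ be real and even, and put $p=e^{\theta/2}$, $h=e^{-\theta/2}$. Conjugation by $e^{-\hat\theta/2}$ leaves $N_a$ and $\hat T$ unchanged and replaces $|e_0\rangle\langle e_0|$ by $|h\rangle\langle p|$.

Apply (5) to the transform of $U+\tau\hat T=4N+\tau\hat T-\int_xn^2$. Write $\gamma_{ph}=\langle p|\gamma|h\rangle$, and similarly for other orbitals. For $z_a=(\gamma_a)_{ph}$ use

$$\Big(\sum_az_a\Big)^2=4\sum_az_a^2-\sum_{a<b}(z_a-z_b)^2,\qquad \int_x(z_a-z_b)^2\ge\frac{(N_a-N_b)^2}{D}.$$

Every eigenvalue of $U+\tau\hat T$ in the given sector then satisfies

$$E\ge\Delta+\sum_a\mathcal E[\gamma_a],\qquad \mathcal E[\gamma]=\tau\,{\rm tr}\,T\gamma+\int_x\big(3\gamma_{ph}\gamma'_{ph}-\gamma_{pp}\gamma'_{hh}\big).\tag{6}$$

For $\theta=\tau=0$ this reduces to $\mathcal E=2\int_x\rho(1-\rho)$, where $\rho=\langle e_0|\gamma|e_0\rangle$. It gives a gap for $U$:

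$$U\ge\tfrac1{60}\quad\text{on the orthogonal complement of }\Omega_0,\Omega_4 .\tag{7}$$

Indeed, if every flavour is empty or full and both cases occur, then $\Delta\ge3D$. Otherwise take a flavour with $0<N_a<D$. If its density $\rho$ never equals $\frac12$, then $\int_x\rho(1-\rho)\ge\frac12\min(N_a,D-N_a)\ge\frac12$.

If instead $\rho(x_0)=\frac12$, use $|\nabla\rho|^2=4\kappa^2\sum_j\gamma_{0j}^2\le4\kappa^2\rho(1-\rho)\le\kappa^2$. Then $\rho(1-\rho)\ge\frac14-\kappa^2|x-x_0|^2$, and

$$\int_x\rho(1-\rho)\ge\frac{\pi}{60\kappa^3V^*}\ \longrightarrow\ \frac{5^{3/2}}{360\pi}>\frac1{120}.$$

This proves (7).

## 5. Estimates at fixed momentum transfer.

Since $\gamma^2=\gamma$, the functional (6) can be written as a quadratic form that is diagonal in the momentum transfer $q$. This section prepares the estimates for one value of $q$. Momenta are measured in units of $\Lambda$.

Put $k'=k+q$, and call the set $|k|\le1$, $|k'|\le1$ the *lens*. Only $|q|\le2$ matters. On the lens define

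$$T'=T(k'),\qquad t=\tfrac12(T+T'),\qquad s=\tfrac12(T-T'),\qquad s_m=\max|s| .$$

Let $\langle\cdot\rangle_{\rm in}$ and $\langle\cdot\rangle_{\rm out}$ be the contributions to $\langle\cdot\rangle$ from the lens and from the rest of the ball. Set

$$\Phi=\langle1\rangle_{\rm out},\qquad R=\langle T\rangle_{\rm out},\qquad P=\langle T^2\rangle_{\rm out},\qquad S_2=\langle s^2\rangle_{\rm in},\qquad S_4=\langle s^4\rangle_{\rm in}.$$

**Geometric inequalities.** For all $q$,

$$P+\frac{8R^2}{1+\frac{32}5P}+\frac{185}{32}S_2+\frac{225}{32}\,\frac{S_4}{\frac54-s_m^2}\le\frac54\,\Phi,\tag{8}$$

$$S_4\le0.026\,\Phi,\qquad q^2(1-\Phi)\le0.55\,\Phi.\tag{9}$$

First take $L=\infty$ and put $u=|q|/2$. In cylindrical coordinates $(z,\varrho)$ about its centre, the lens is $(|z|+u)^2+\varrho^2\le1$. The measure is $\frac34\,dz\,d(\varrho^2)$, and

$$T=\tfrac53\big[(z-u)^2+\varrho^2\big]-1,\qquad |s|=\tfrac{10}3u|z| .$$

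Integration gives

$$\Phi=\tfrac12u(3-u^2),\qquad R=\tfrac13u(1-u)^2(3-4u-2u^2),\qquad s_m=\tfrac{10}3u(1-u),$$

$$P=\tfrac23u-\tfrac{40}9u^2+\tfrac{46}3u^3-\tfrac{200}9u^4+\tfrac{112}9u^5-\tfrac{100}{63}u^7,$$

$$S_2=\tfrac59u^2(1-u)^4(4+u),\qquad S_4=\tfrac{1000}{567}u^4(1-u)^6(6+u).$$

Table 1 bounds the four terms of (8), divided by $\Phi$, on eight intervals covering $0<u\le1$. Its entries follow by evaluating these formulas and using the following facts.

* $P$ increases with $u$, because the lenses are nested. In the denominator of the second term we take its value at the left endpoint. In the fourth term we take the largest $s_m$ on the interval.
* $P/u$ is convex on $[0,0.4]$: its second derivative decreases there and is positive at $0.4$. Thus $P/\Phi$ is at most the larger endpoint value of $P/u$, times the right-endpoint value of $2/(3-u^2)$. For $u\ge0.4$ we use $P\le4/21$.
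* $S_2/\Phi$ and $S_4/\Phi$ are log-concave, and so is $R^2/\Phi$ up to the zero of $R$ near $0.58$. Each contains a factor $(1-u)^4$, which outweighs $1/(3-u^2)$, and the other factors are log-concave. Hence each is monotone on either side of its maximum.
* These maxima lie in $(0.21,0.22)$, $(0.34,0.35)$ and $(0.12,0.13)$, respectively. They satisfy $\frac{185}{32}S_2/\Phi<0.749$, $S_4/\Phi<0.0252$ and $R^2/\Phi<0.0333$.
* Beyond its zero, $|R|\le(1-u)^2(2u-1)\le\frac1{27}<R(0.4)$.

Every row of the table sums to at most $1.24$, which proves (8) with room to spare. The first part of (9) has also been obtained. For the second,

$$\frac{q^2(1-\Phi)}{\Phi}=\frac{4u(1-u)^2(2+u)}{3-u^2}.$$

For $u\le\frac12$ this is at most $\frac{16}{27}\cdot\frac{10}{11}<0.54$. For $u\ge\frac12$ it is at most $(2-u-u^2)/(3-u^2)\le\frac12$.

Now let $L$ be finite. At $q=0$ both sides of (8) and (9) vanish. For $q\ne0$, note that $\Phi$ is subadditive in $q$ and equals $1$ for $|q|>2$. Hence $\Phi\ge|q|/4$. Also

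$$P\le\Phi,\qquad R^2\le\Phi^2,\qquad S_2,S_4=O(q^2),$$

and $\Phi\le3q_0+o(1)$ for $|q|\le q_0$. So (8) and (9) hold for $|q|\le q_0$ if $q_0$ is a small fixed number and $L$ is large. For $|q|\ge q_0$ they follow from the strict inequalities above and the uniform convergence of the Riemann sums.

**The quadratic form.** Let $\delta(k)$ be real, supported on the lens, and invariant under the reflection $k\mapsto-k'$. This reflection interchanges $T$ and $T'$. Put

$$b=\langle\delta\rangle,\qquad y=\delta-b\ \text{ on the whole ball},\qquad Z=\langle Ty\rangle=\langle t\delta\rangle .$$

The Schwarz inequality gives

$$b^2\le(1-\Phi)\langle\delta^2\rangle,\qquad \Phi\langle\delta^2\rangle\le\langle y^2\rangle.\tag{10}$$

We claim that for every function $K$ on the lens with $0\le K\le5s^2$,

$$\big\langle(\tfrac54-T^2)y^2\big\rangle-\tfrac83Z^2-b\langle K\delta\rangle\ge0.\tag{11}$$

Put $w=\frac54$, $\omega=w-T^2$ and $\zeta=\frac83Z$. With $a_\pm^2=\frac35(\sqrt w\pm1)$, partial fractions give

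$$\Big\langle\frac{T^2}\omega\Big\rangle\to\frac{9\sqrt w}{10}\Big(a_+\,{\rm artanh}\frac1{a_+}-a_-\arctan\frac1{a_-}\Big)-1=0.246\ldots<\frac14 .$$

Consequently

$$\langle\omega y^2\rangle-\tfrac83Z^2\ge\Big\langle\frac{(\omega y-\zeta T)^2}{\omega}\Big\rangle+\frac{\zeta^2}8.\tag{12}$$

Outside the lens $y=-b$. That region and the last term of (12) together contribute at least

$$b^2\big(\tfrac54\Phi-P\big)+2b\zeta R+\zeta^2\big(\tfrac18+\tfrac45P\big)\ge b^2\Big(\tfrac54\Phi-P-\frac{8R^2}{1+\frac{32}5P}\Big).\tag{13}$$

Inside the lens, average the integrand of (12) over the reflection and minimize it pointwise in $\zeta$. For $s\ne0$, with $\Pi=w+TT'$, the minimum is

$$\frac{s^2\Pi^2\,y^2}{3w\Pi-\Pi^2-2w(w-s^2)}\ \ge\ \omega_*y^2,\qquad \omega_*=\frac{8s^2(w-s^2)}{w+8s^2}.$$

The inequality follows by maximizing $-1+3w/\Pi-2w(w-s^2)/\Pi^2$ over $1/\Pi$. Completing the square in $y$ now gives

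$$\omega_*y^2-Kb(b+y)\ge-b^2\Big(K+\frac{K^2}{4\omega_*}\Big)\ge-b^2\Big(\frac{185}{32}s^2+\frac{225}{32}\frac{s^4}{w-s^2}\Big).\tag{14}$$

Points with $s=0$ have $K=0$ and contribute a non-negative amount. Sum (14) over the lens, add (13) and use (8). This proves (11).

## 6. Interaction energy against kinetic energy.

For a real orthogonal projection $\gamma$, put $\delta_q(k)=\langle k|\gamma|k+q\rangle$. This function is supported on the lens and invariant under its reflection. For any function $F(k)$,

$${\rm tr}\,F\gamma={\rm tr}\,\gamma F\gamma=D\sum_q\langle F|\delta_q|^2\rangle .$$

The Fourier coefficients of $\gamma_{f_1f_2}(x)$ are $\langle f_1(k)f_2(k')\delta_q\rangle$. By Parseval's identity, each functional below therefore equals

$$D\sum_q\big[\mathcal Q({\rm Re}\,\delta_q)+\mathcal Q({\rm Im}\,\delta_q)\big]$$

for a real quadratic form $\mathcal Q$ depending on $q$. It suffices to show that $\mathcal Q(\delta)\ge0$ for the functions $\delta$ of Section 5.

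**The density interaction.** We first prove

$$U+\tfrac{15}7\,\hat T\ge\Delta.\tag{15}$$

In (6) take $\tau=\frac{15}7$ and $\sinh\theta=\frac23T$. Define

$$\alpha=\langle\cosh\theta\rangle=\langle p^2\rangle=\langle h^2\rangle,\qquad \mu=\frac{\frac{15}7-\frac23\alpha}{2+v}.$$

The bounds $1+\frac x2-\frac{x^2}8\le\sqrt{1+x}\le1+\frac x2$ give

$$1.040<\alpha<1.0424,\qquad 0<\mu<0.662.\tag{16}$$

Introduce the one-particle operator

$$O=|e_0\rangle\langle e_0|+|e_0\rangle\langle T|-|T\rangle\langle e_0|-\tfrac12|T\rangle\langle T| .$$

Then

$$0\le\int_x{\rm tr}\,\gamma O^{\sf T}\gamma'O={\rm tr}\,\gamma\big[1+v+(2+v)T+(1+\tfrac v4)T^2\big]-\int_x\big(\rho^2+2\rho\gamma_{TT}+\tfrac14\gamma_{TT}^2-3\gamma_{0T}^2\big).$$

Subtract $\mu$ times this non-negative quantity from $\mathcal E$. By the choice of $\mu$, the one-particle terms odd in $T$ cancel. The remaining one-particle function is

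$$F=3-\alpha\cosh\theta-\mu\big[1+v+(1+\tfrac v4)T^2\big].$$

On the lens put $\theta'=\theta(k')$, $\bar\theta=\frac12(\theta+\theta')$ and $C=\cosh\frac12(\theta-\theta')$. The addition formulas give

$$C\sinh\bar\theta=\tfrac23t,\qquad C\cosh\bar\theta=\tfrac12(\cosh\theta+\cosh\theta'),\qquad \cosh\bar\theta\,\sinh\tfrac12(\theta-\theta')=\tfrac23s .$$

The last identity implies

$$0\le C-1\le\frac{2s^2}{9\cosh^2\bar\theta}.\tag{17}$$

With $Y=\langle TT'\delta\rangle=\langle T^2\delta\rangle-2\langle s^2\delta\rangle$, the form to be estimated is

$$\mathcal Q=\langle F\delta^2\rangle-3\langle C\delta\rangle^2+\langle\delta\cosh\bar\theta\rangle^2-\tfrac49\langle t\delta/C\rangle^2+\mu\big(b^2+2bY+\tfrac14Y^2-3Z^2\big).$$

Bound two of the positive squares by their tangents:

$$\langle\delta\cosh\bar\theta\rangle^2\ge2\alpha b\langle\delta\cosh\bar\theta\rangle-\alpha^2b^2,\qquad Y^2\ge2vbY-v^2b^2 .$$

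Collecting terms gives

$$\mathcal Q\ge\langle Fy^2\rangle-b\langle K\delta\rangle-3\mu Z^2-\tfrac49(Z-d_2)^2-3d_1^2,\tag{18}$$

where

$$K=(6+2\alpha\cosh\bar\theta)(C-1)+\mu(4+v)s^2,$$

$$d_1=\langle(C-1)\delta\rangle,\qquad d_2=\langle t(1-C^{-1})\delta\rangle .$$

By (17), (9) and (10), both remainders satisfy

$$d_i^2\le\tfrac4{81}S_4\langle\delta^2\rangle\le\tfrac4{81}(0.026)\langle y^2\rangle .$$

Also $(Z-d_2)^2\le\frac{13}{12}Z^2+13d_2^2$. The remainders in (18) therefore cost at most $0.0113\,\langle y^2\rangle$.

From (16), (17) and $\cosh\theta\le1+\frac29T^2$ we obtain

$$F-0.0113\ge1.158-0.926\,T^2,\qquad 0\le K\le4.58\,s^2,\qquad 3\mu+\tfrac{13}{27}<2.468 .$$

Divide (18) by $0.926$. Since

$$1.158>\tfrac54(0.926),\qquad 4.58<5(0.926),\qquad 2.468<\tfrac83(0.926),$$

inequality (11) gives $\mathcal Q\ge0$. Hence $\mathcal E\ge0$, and (15) follows from (6).

**The current interaction.** Put $\mathcal Y=\frac13\sum_j\int_xY_j^2$. We next prove

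$$U-\tfrac15\mathcal Y\ge\Delta.\tag{19}$$

Apply (5) without a similarity transformation. Treat the density term as before, and use $(\sum_az_a)^2\le4\sum_az_a^2$ in the new terms. Every eigenvalue is then at least $\Delta$ plus a sum over flavours of

$$\int_x\Big[2\rho(1-\rho)-\frac2{15}\sum_j\big(\rho+\gamma_{jj}-2\rho\gamma_{jj}+6\gamma_{0j}^2\big)\Big].$$

Here $2\kappa\gamma_{0j}=\partial_j\rho$. The Fourier kernel of $\frac13\sum_j\gamma_{jj}$ is $k\cdot k'/\langle k^2\rangle=1+t-q^2/(2\langle k^2\rangle)$. Thus

$$\mathcal Q=2\langle y^2\rangle-\frac25\Big[\langle(2+T)y^2\rangle+\frac{5q^2b^2}{2\langle k^2\rangle}\Big].$$

By (9) and (10), the bracket is at most $\big(\frac83+\frac{25}6(0.55)+o(1)\big)\langle y^2\rangle\le5\langle y^2\rangle$. This proves (19).

Finally, $[X_j,Y_j]=2i(n-n_j)$ and $\frac13\sum_j\int_x(n_j-n)=\hat T$. For real $\beta$, positivity of $(X_j+i\beta Y_j)^\dagger(X_j+i\beta Y_j)$ therefore gives

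$$\mathcal J+\beta^2\mathcal Y+2\beta\hat T\ge0.\tag{20}$$

Take $\beta=\frac7{75}$ and $r\le20$. Add (15), (19) and (20) with the non-negative weights $1-5r\beta^2$, $5r\beta^2$ and $r$. The operator $\mathcal Y$ cancels. For $r>20$, discard the extra positive multiple of $\mathcal J$. The result is

$$\boxed{\,U+r\mathcal J+\tau_*(r)\,\hat T\ \ge\ \Delta,\qquad \tau_*(r)=\frac{15}7+\frac7{75}\min(r,20).\,}\tag{21}$$

## 7. Ground state and critical coupling.

Define $\tau'=\tau$ if $\eta\le0$, and $\tau'=\max(\tau-\eta,0)$ if $\eta>0$. In the first case use $N\le4D$, and in the second use $\hat T\ge-N$. In both cases (1) gives

$$H-\min(0,W_4)\ge g\,(U+r\mathcal J+\tau'\hat T).$$

Suppose that

$$\tau'<\tau_*(r).\tag{22}$$

Then (21) implies

$$H-\min(0,W_4)\ge g\Big[\frac{\tau'}{\tau_*}\Delta+\Big(1-\frac{\tau'}{\tau_*}\Big)U\Big].\tag{23}$$

It remains to check (22). We have $\tau=2rmc^2/g$ and $\tau-\eta=4-mc^2/g$. At fixed $m$ and $\Lambda$, the quantity $\tau'$ is therefore largest at $\eta=0$, so

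$$\tau'\le\frac{8r}{1+2r}.$$

The difference $8r/(1+2r)-\tau_*(r)$ increases on $[0,0.61]$. At $r=0.61$ the two terms are $2.1981\ldots$ and $2.1997\ldots$. For $r\ge20$ we have $\tau_*>4$. Hence (22) holds for every $g>0$ when $r\le0.61$ or $r\ge20$. Since $r\to3\Lambda^2/(20m^2c^2)$, this covers $\Lambda\le2mc$ and $\Lambda\ge12mc$.

On the renormalization line (2), $\eta$ changes sign once, at the positive root of $4\xi^2-3\xi-5=0$. There

$$\xi_c=\frac{3+\sqrt{89}}8,\qquad r_c=0.6084\ldots<0.61 .$$

For $\xi\le\xi_c$ we have $r\le r_c$, which was just treated. For $\xi>\xi_c$, the quantity $\tau'=\tau$ decreases with $\xi$ while $\tau_*(r)$ increases. So (22) holds on the entire line.

Combining (23) with (3), (7) and the inequality $U\ge\Delta$, which follows from (6), gives the result.

**Theorem.** *Assume either the renormalization condition (2) with any $G>0$, or any $g>0$ with $\Lambda\le2mc$ or $\Lambda\ge12mc$. For all sufficiently large boxes,*

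$$H\ \ge\ \frac{4V}{V^*}\min\big(0,\langle\varepsilon\rangle-4g\big)+\frac{4gV^*}{V}\,Q_3^2$$

*on the whole Fock space, and the first term is the exact ground-state energy.*

*The unique ground state is the empty state $\Omega_0$ for $4g<\langle\varepsilon\rangle$, and the filled state $\Omega_4$ for $4g>\langle\varepsilon\rangle$. At equality these two states span the ground space. Every state orthogonal to both lies above the ground energy by at least $g(1-\tau'/\tau_*)/60$, which stays positive as $V\to\infty$.*

*Under (2) the density jumps from $0$ to $4/V^*$ exactly at*

$$G_c=\xi_c^2-1=\frac{17+3\sqrt{89}}{32}=1.4156\ldots$$

Both ground states are $SU(4)$ singlets. Any non-zero density of $Q_3$ costs an energy proportional to the volume. The coefficient of $Q_3^2$ is optimal, because $\Omega_2$ gives equality at the transition.

The same bound describes the system at a fixed filling $N/4D\to\nu\in(0,1)$. Let $\tau<\tau_*$, as is the case for all $G\ge G_c$. Then (21) gives

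$$H-g\eta N\ge g(1-\tau/\tau_*)\,U.\tag{24}$$

To match this from above, let $\chi(x)$ be the indicator of a slab of volume $\nu V$, and $\Gamma$ its compression to the retained modes. The Fourier coefficients $\chi_q$ are concentrated at $|q|=O(1/L)$, so

$${\rm tr}(\Gamma-\Gamma^2)=D\sum_q|\chi_q|^2\,\Phi(q)=o(D).$$

Let $\gamma$ be the spectral projection of $\Gamma$ on $(\frac12,1]$. Then ${\rm tr}|\gamma-\Gamma|\le2\,{\rm tr}(\Gamma-\Gamma^2)=o(D)$. Together with the same concentration of $\chi_q$, this gives $\int_x|\gamma_{ij}-\chi\delta_{ij}|=o(D)$ for $i,j=0,\dots,3$.

Fill $\gamma$ in all four flavours, adjusting $o(D)$ orbitals to reach the prescribed $N$. By Wick's theorem, the expectation of $H-g\eta N$ is the integral of a fixed polynomial in the local matrices $\gamma_{ij}$. This polynomial vanishes when all the matrices are $0$ or all are $1$, so the expectation is $o(D)$.

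The lowest energy at filling $\nu$ is therefore $\nu W_4+o(D)$. It is attained, to this accuracy, by a slab of the filled vacuum inside the empty one. By (24), every ground state at this filling has $\langle U\rangle=o(D)$. The local occupation is thus $0$ or $4$ outside a vanishing fraction of the volume.

## 8. Discussion of the results.

The transition at $G\simeq3.75$ proposed in [1] is a crossing of two excited levels. The ground state changes earlier, at $G_c\approx1.416$, and $SU(2)_Q$ is unbroken on both sides. The theorem also excludes any intermediate paired, clustered or modulated ground state.

The broken vacuum remains an exact stationary state, protected by its conserved charges. The spectra found above it in [1], including the "piercing" effect, describe that excited sector. For $G>G_c$ the excitations of the true vacuum are those of the C-system of [2,3].

Inequality (15) does not use the current term, so it also applies to the plain attractive $SU(4)$ contact model with this cut-off. It extends to any number $N_f\ge4$ of flavours. Write $U=\sum_{a<b}\int_x(n^{(a)}-n^{(b)})^2$, where $n^{(a)}$ is the local occupation of flavour $a$, and sum (15) over all quadruples of flavours. This gives

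$$U+\tfrac57(N_f-1)\,\hat T\ge0 .$$

A single particle at rest shows that $\frac57$ cannot be replaced by a number larger than $1$.

Two cases are not settled here. For $2mc<\Lambda<12mc$ away from the line (2), condition (22) can fail in an interval of couplings around $\langle\varepsilon\rangle/4$, and the ground state is determined only outside that interval. The fine-tuned limits $\Lambda\to\infty$ of [2,3] are also not treated.

**Table 1.** Upper bounds for the four terms on the left of (8), divided by $\Phi$, at $L=\infty$.

| $u$ | first | second | third | fourth | sum |
|---|---|---|---|---|---|
| 0 – 0.08 | 0.446 | 0.243 | 0.502 | 0.014 | 1.205 |
| 0.08 – 0.14 | 0.268 | 0.222 | 0.684 | 0.053 | 1.227 |
| 0.14 – 0.18 | 0.195 | 0.210 | 0.737 | 0.091 | 1.233 |
| 0.18 – 0.22 | 0.168 | 0.187 | 0.749 | 0.136 | 1.240 |
| 0.22 – 0.26 | 0.153 | 0.153 | 0.748 | 0.183 | 1.237 |
| 0.26 – 0.30 | 0.147 | 0.117 | 0.728 | 0.225 | 1.217 |
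| 0.30 – 0.40 | 0.164 | 0.082 | 0.684 | 0.291 | 1.221 |
| 0.40 – 1 | 0.336 | 0.024 | 0.516 | 0.301 | 1.177 |
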